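\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=165mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\coev}{\mathrm{coev}}
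\newcommand{\Z}{\mathbb Z}

\title{Gapped Models for Topological Holography:\\ Every Fusion Spin Chain as a Boundary Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion spin chain of any nonzero object in a unitary fusion category is shown to be the boundary algebra of a translation invariant, reflection positive, frustration-free $2d$ spin system that is uniformly gapped, has local topological order, and lies in a Levin--Wen phase. We prove the last three properties for the non-commuting models of Liu and Zhao as well. The local terms can be made commuting by enlarging the unit cell, and in general only by doing so: the Temperley--Lieb--Jones chain at $\delta=2\cos(\pi/m)$ is the boundary algebra of a translation invariant, reflection positive commuting projector model if and only if $\delta\le\sqrt2$.
\end{abstract}

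\tableofcontents

\section{Introduction}

Cutting a topologically ordered spin system along a line leaves a net of operator algebras on the cut. For the Levin--Wen model \cite{LW05} of a unitary fusion category $\cC$, this net is a fusion spin chain \cite{Jon24},
\[
\cA(\cC,X)_I=\End(X^{\otimes|I|}),
\]
where $X$ is the sum of the simple objects \cite{JNPW25}. It is natural to ask which other objects $X$ occur, and for what kind of Hamiltonian.

A realization for strong tensor generators is indicated in \cite[Example 2.5]{JNP25}, but no Hamiltonian is given there. Liu and Zhao \cite{LZ26} constructed one when $X$ is a self-dual strong tensor generator. Their interaction is frustration-free and reflection positive, and the Osterwalder--Schrader (OS) reconstruction of \cite{LZ25} recovers $\cA(\cC,X)$ up to bounded spread. Its terms do not commute in general. They leave open whether it is gapped, whether it has local topological quantum order (LTQO), whether it lies in the Levin--Wen phase, and whether a commuting projector model has the same local ground states. We remove both hypotheses on $X$ and answer these four questions.

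All interactions below have finite range, finite-dimensional sites and positive local terms. We write $\Pi(\Lambda)$ for the projection onto the kernel of the local Hamiltonian $H_\Lambda$, so frustration-freeness means $\Pi(\Lambda)\ne0$. For a rectangle $\Lambda$, let $\Lambda^{+r}$ be its $r$-neighborhood. We use the following terms.
\begin{itemize}
\item \emph{Exponential LTQO}: there are a state $\omega$ and $C,\beta>0$ such that, for $x$ supported in a rectangle $\Lambda$ and finite $\Delta\supseteq\Lambda^{+r}$,
\begin{equation}\label{eq:LTQO}
\|\Pi(\Delta)x\Pi(\Delta)-\omega(x)\Pi(\Delta)\|\le C|\Lambda|e^{-\beta r}\|x\|.
\end{equation}
\emph{Exact LTQO} means that the left side vanishes once $r$ exceeds a fixed constant. This is the axiom (LTO1) of \cite{JNPW25}.
\item Two interactions have the \emph{same local ground states} if, for some $s$, we have $\Pi(\Lambda^{+s})\le\Pi'(\Lambda)$ and $\Pi'(\Lambda^{+s})\le\Pi(\Lambda)$ for all rectangles $\Lambda$.
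\item An interaction lies in a \emph{Levin--Wen phase} if a piecewise smooth path of frustration-free interactions, uniformly gapped on an exhausting sequence of rectangles, joins it to one whose ground state is the Levin--Wen state up to product ancillas and a finite-depth circuit.
\end{itemize}
The ground states at the ends of such a path differ by a quasi-local automorphism \cite{BMNS12}. Let $\cC_0\subseteq\cC$ be the fusion subcategory spanned by the summands of the objects $X^{\otimes n}\otimes\bar X^{\otimes n}$. It equals $\cC$ when $X$ is a strong tensor generator.

\begin{mainthm}\label{thm:A}
Let $X$ be any nonzero object of a unitary fusion category $\cC$. There is a translation invariant, frustration-free, reflection positive interaction on $\Z^2$ with the following properties.
\begin{enumerate}[(i)]
\item Its boundary net is isomorphic to $\cA(\cC,X)$ with spread zero.
\item There is $\gamma>0$ such that $H_\Lambda\ge\gamma(1-\Pi(\Lambda))$ for every finite $\Lambda\subset\Z^2$.
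\item It has exponential LTQO.
\item It lies in the Levin--Wen phase of $\cC_0$. The path ends at a horizontally periodic, reflection positive commuting projector interaction that has exact LTQO and boundary algebra $\cA(\cC,X)$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $X$ be a self-dual strong tensor generator of $\cC$. For every choice of generating set, the Hamiltonian of \cite{LZ26} is uniformly gapped on parallelograms, has exponential LTQO, and lies in the Levin--Wen phase of $\cC$. It has the same local ground states as a commuting projector interaction if and only if $X$ is a multiple of $\bigoplus_{c\in\Irr(\cC)}c$.
\end{mainthm}

One would like Theorem \ref{thm:A} to hold with a model that is translation invariant and commuting at once. This is false, and the obstruction depends only on the boundary algebra.

\begin{mainthm}\label{thm:C}
Suppose that $d_X<2$. The following are equivalent.
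\begin{enumerate}[(a)]
\item $\cA(\cC,X)$ is the boundary algebra of a frustration-free, reflection positive interaction on $\Z^2$ that is invariant under the unit horizontal translation and has the same local ground states as some commuting projector interaction.
\item The same holds with exact LTQO in place of the last condition.
\item Some power $[X]^N$, $N\geq1$, is proportional to $\sum_{c\in\Irr(\cC_0)}d_c[c]$ in the fusion algebra.
\end{enumerate}
For the Temperley--Lieb--Jones chain at $\delta=2\cos(\pi/m)$, $m\ge3$, these conditions hold exactly when $\delta\le\sqrt2$. In that case the model itself can be chosen commuting.
\end{mainthm}

The isomorphism of boundary algebras in (a) and (b) only needs to have bounded spread; it need not intertwine translations. In particular, for the Fibonacci object no translation invariant, reflection positive choice of Hamiltonian in \cite[Example 2.5]{JNP25} can satisfy (LTO1) and have the golden chain as its OS boundary algebra. By contrast, after adding infinite-dimensional ancillas a fusion spin chain remembers only the Morita class of $\cC$ \cite{BJ26}. For $d_X\ge2$ we prove that (c) is sufficient, but we do not classify the chains satisfying (a).

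The description of ground states by left and right actions on rows is due to \cite{LZ26}. We add a variable weight on the vertical edges. For special weights the model is the Levin--Wen model with multiplicity spaces attached, and any weight becomes exponentially close to a special one under blocking. Passing from this to a gap follows Fannes, Nachtergaele and Werner \cite{FNW92}, and deforming a blocked model to a fixed point is the strategy used for matrix product states in \cite{SPC11}. The proof of Theorem \ref{thm:C} combines the half-line subfactors used in \cite{JL24} with Ocneanu rigidity \cite{ENO05}.

Section \ref{sec:trailer} previews the argument for the golden chain. Section \ref{sec:model} defines the models, and Section \ref{sec:ground} finds their ground states and proves the gap. Section \ref{sec:OS} computes the boundary algebras, and Section \ref{sec:phase} proves LTQO and identifies the phase. Section \ref{sec:obstruction} gives the obstruction to commuting terms. Section \ref{sec:examples} treats the models of \cite{LZ26} and the Temperley--Lieb--Jones chains.

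\section{Trailer: The Golden Chain}\label{sec:trailer}

Let $\tau\otimes\tau=\one\oplus\tau$ and $\phi=d_\tau$, and consider the qubit model of \cite[Section 2]{LZ26} on a region of width $n$. Its ground space splits according to the total charge $c\in\{\one,\tau\}$ passing between two given rows. In the sector $c$, a Jones projection acting between these rows has expectation
\[
\frac{\dim\Hom(c,\tau^{\otimes(n-2)})}{\dim\Hom(c,\tau^{\otimes n})}
=\frac{F_{n-3}}{F_{n-1}}\quad\text{or}\quad\frac{F_{n-2}}{F_n},
\]
where $F_n$ are the Fibonacci numbers. Both ratios tend exponentially fast to $\phi^{-2}$, which is the source of the gap and of LTQO. They are never equal, which rules out commuting terms. If we group the strands in pairs and weight the two channels of $\tau\otimes\tau$ in the ratio $1:\phi$, the discrepancy disappears, but the unit cell has doubled.

\section{Weighted String-net Model}\label{sec:model}

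\subsection{Preliminaries}

We write $ab$ for $a\otimes b$, $\tr$ for the spherical trace and $d_a$ for the quantum dimension. Identity tensor factors are usually omitted. For simple $c$, the space $V_c=\Hom(c,Y)$ has the inner product $u^*v=\langle u,v\rangle\Id_c$. Thus $\End(Y)=\bigoplus_cB(V_c)$, and $\Tr_c$ denotes the ordinary trace on $V_c$.

The summands of the powers of $X$ span a fusion subcategory \cite[Section 4.11]{EGNO15}, and we replace $\cC$ by it. The fusion graph of $X$ is then strongly connected. If $p$ is its period, then $\cC=\bigoplus_{g\in\Z/p}\cC_g$ is graded with $\deg X=1$. Call a homogeneous object \emph{full} if it contains every simple object of its degree. By Perron--Frobenius theory there is a least $\ell\ge1$ such that $X^n$ is full for all $n\ge\ell$. Hence the degree zero part is the category $\cC_0$ of the introduction. Put
\[
\mu=\sum_{c\in\Irr(\cC_0)}d_c^2,\qquad R_g=\mu^{-1}\sum_{c\in\Irr(\cC_g)}d_c[c].
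\]
Frobenius reciprocity gives
\begin{equation}\label{eq:absorb}
[a]R_g=R_g[a]=d_aR_{g+\deg a},
\end{equation}
and so every $R_g$ has dimension $1$.

\begin{definition}
A \emph{weight} on a homogeneous object $Y$ is a positive invertible $W\in\End(Y)$ with $\tr W=1$. Its class is $[W]=\sum_c\Tr_c(W)[c]$. It is \emph{regular} if $[W]=R_{\deg Y}$. If $Y$ is full, the \emph{regularizer} of $W$ is the central element $\zeta\in\End(Y)$ that acts on $V_c$ by $d_c/(\mu\Tr_cW)$.
\end{definition}

The weight $\zeta W$ is regular. Since $[W\otimes W']=[W][W']$, equation \eqref{eq:absorb} shows that a tensor product of weights is regular as soon as one factor is. For an invertible operator $T$, set $\varepsilon(T)=\max(\|T-1\|,\|T^{-1}-1\|)$.

\begin{lemma}\label{lem:mix}
Let $W$ be a weight on $X^L$, and let $\zeta_n$ be the regularizer of $W^{\otimes n}$, for $nL\ge\ell$. Then $\varepsilon(\zeta_n)\le Ce^{-\beta n}$, with $C,\beta>0$ uniform on compact sets of weights.
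\end{lemma}
\begin{proof}
This is Doeblin's argument. Let $m=\lceil\ell/L\rceil$. All coefficients of $[W]^m$ in degree $mL$ are positive, so $[W]^m=\kappa R_{mL}+(1-\kappa)u$, where $0<\kappa<1$ and $u$ has nonnegative coefficients and dimension $1$. One $\kappa$ serves for a compact set of weights. By \eqref{eq:absorb},
\[
[W]^n=(1-t)R_{nL}+tu',\qquad t=(1-\kappa)^{\lfloor n/m\rfloor},
\]
with $u'$ of the same kind as $u$. Hence the eigenvalues of $\zeta_n^{-1}$ lie in $[1-t,1+\mu t]$, and $1-t\ge\kappa$.
\end{proof}

\subsection{Local Interaction}

For $n\ge1$ let
\[
\cK_n=\bigoplus_{a,b\in\Irr(\cC_0)}\Hom(aX^n,X^nb),\qquad\langle\eta,\xi\rangle=(d_ad_b)^{-1/2}\tr(\eta^*\xi).
\]
Each site of $\Z^2$ carries a copy of $\cH=\cK_1$. The labels $a,b$ sit on its left and right half-edges. The source $X$ is its upper leg and the target $X$ is its lower leg. For a horizontal edge $e$, let $Q_e$ be the projection onto configurations whose two labels on $e$ agree. The \emph{string-net subspace} of a region is the common range of the $Q_e$ in it.

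Consider the gluing map
\begin{equation}\label{eq:glue}
\bigoplus_c\Hom(aY,Yc)\otimes\Hom(cY',Y'b)\to\Hom(aYY',YY'b),\qquad
\xi\otimes\eta\mapsto(\Id_Y\otimes\eta)(\xi\otimes\Id_{Y'}),
\end{equation}
for homogeneous $Y,Y'$. After bending legs, it factors morphisms $\bar YaY\to Y'b\bar Y'$ through simple objects $c$, which necessarily lie in $\cC_0$. So it is bijective, and on the summand $c$ it multiplies trace inner products by $1/d_c$. It therefore identifies the string-net subspace of $n$ consecutive sites in a row unitarily with $\cK_n$; compare \cite[Lemma 3.1]{LZ26}.

For a horizontal interval $I$ and $f\in\End(X^{|I|})$, let $\lambda_I(f)$ and $\varrho_I(f)$ be post- and pre-composition with $f$ on $\cK_{|I|}$, extended by zero off the string-net subspace. They define a $*$-representation and a $*$-antirepresentation. They preserve the outer labels, so they commute with every $Q_e$. By \eqref{eq:glue}, if $I\subseteq J$ then $\lambda_I(f)=\lambda_J(f)$ on the string-net subspace of $J$, and likewise for $\varrho$. It follows that $\lambda_I(f)$ and $\varrho_J(g)$ always commute. Indeed, if $I$ and $J$ overlap, both products vanish off the string-net subspace of $I\cup J$, and on it they are post- and pre-compositions.

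A \emph{strip} is a set $S=I\times\{y,y+1\}$. Its string-net subspace is a unitary $\End(X^{|I|})$-bimodule, where $f\psi g$ means $\lambda_I(f)$ applied to the upper row and $\varrho_I(g)$ to the lower row.

Let $W$ be a weight on $Y$ and let $\cB$ be any unitary $\End(Y)$-bimodule. Define $P_W$ to be the orthogonal projection onto
\[
\{W^{1/2}z:\ z\in\cB,\ fz=zf\text{ for all }f\in\End(Y)\}.
\]
Write $\cB=\bigoplus_{c,c'}V_c\otimes\bar V_{c'}\otimes M_{cc'}$. The range of $P_W$ is $\bigoplus_c\Omega_c\otimes M_{cc}$, where $\Omega_c\in V_c\otimes\bar V_c=B(V_c)$ is the unit vector $(\Tr_cW)^{-1/2}W^{1/2}|_{V_c}$. In matrix units with $W=\sum w^c_iE^c_{ii}$,
\begin{equation}\label{eq:P}
P_W\psi=\sum_c\frac1{\Tr_cW}\sum_{i,j}\sqrt{w_i^cw_j^c}\;E^c_{ij}\,\psi\,E^c_{ji}.
\end{equation}

\begin{definition}
Let $W$ be a weight on $X^L$ and put $k=1+\lceil\ell/L\rceil$. Divide $\Z$ into \emph{blocks} $[jL+1,jL+L]$, and call an interval \emph{aligned} if it is a union of blocks. For a strip $S$ over an aligned interval of $n$ blocks, let $P_S$ be the projection $P_{W^{\otimes n}}$, extended by zero off the string-net subspace. The interaction $\Phi^W$ has a term $1-Q_e$ for each horizontal edge, and a term $1-P_S$ for each aligned strip of at most $k$ blocks.
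\end{definition}

The interaction is vertically translation invariant and has horizontal period $L$. Projections $P_S$ at different heights commute, since $\lambda$ and $\varrho$ do.

\section{Local Ground States and the Spectral Gap}\label{sec:ground}

\subsection{Overlapping projections}

We will use an elementary estimate. If $P,P'$ are projections and $\ran P'=T\ran P$ with $T$ invertible, then
\begin{equation}\label{eq:close}
\|P-P'\|\le\varepsilon(T).
\end{equation}
Indeed, $\|P-P'\|$ is the larger of the norms of $(1-P')P=(1-P')(1-T)P$ and $(1-P)P'=(1-P)(1-T^{-1})P'$.

\begin{lemma}\label{lem:key}
Let $W_i$ be a weight on $Y_i$ for $i=1,2,3$. Suppose that $Y_2$ is full, and let $\zeta$ be the regularizer of $W_2$. Let $P_{12},P_{23},P_{123}$ be the projections of the weights $W_{12}=W_1\otimes W_2$, $W_{23}$ and $W_{123}$. On every unitary $\End(Y_1Y_2Y_3)$-bimodule,
\[
P_{12}\wedge P_{23}=P_{123},\qquad\|P_{12}P_{23}-P_{123}\|\le3\varepsilon(\zeta).
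\]
In particular, $P_{12}$ and $P_{23}$ commute if $W_2$ is regular.
\end{lemma}
\begin{proof}
The definition gives $P_{123}\le P_{12},P_{23}$. Suppose first that $W_2$ is regular. We show that $P_{12}$ maps $\ran P_{23}$ into $\ran P_{123}$, which gives $P_{12}P_{23}=P_{123}$.

Put $Y=Y_1Y_2Y_3$. For simple summands $c,c'$ of $Y$, the irreducible bimodule $V_c\otimes\bar V_{c'}$ occurs in $\Hom(Y,Yb)$ whenever $b\subset\bar cc'$. So it suffices to work in the bimodules $\Hom(Y,Yb)$. There, a vector commuting with $\End(Y_2Y_3)$ is the component $z_{Y_2Y_3}$ of a family
\[
z_U\in\Hom(Y_1U,Y_1Ub)
\]
natural in $U\in\cC$. (Restrict the vector to each simple summand of $Y_2Y_3$, put $z_c=0$ for the other simples, and extend additively.)

Let $\psi=W_{23}^{1/2}z_{Y_2Y_3}$. The weight $W_{12}$ is regular, so \eqref{eq:P} reads
\begin{equation}\label{eq:P12}
P_{12}\psi=W_{12}^{1/2}\sum_a\frac\mu{d_a}\sum_v v\,\varphi_a\,v^*,\qquad
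\varphi_a=\sum_v v^*\,W_{12}^{1/2}\psi\,v .
\end{equation}
Here $a$ runs over the simple summands of $Y_1Y_2$, and $v$ over an orthonormal basis of $\Hom(a,Y_1Y_2)$. Take a basis of the form $v=(\Id_{Y_1}\otimes v')u$, with $u:a\to Y_1c$ and $v':c\to Y_2$. We have $W_{12}^{1/2}\psi=W_1^{1/2}W_2W_3^{1/2}z_{Y_2Y_3}$. By naturality of $z$, the sum over $v'$ produces the factor $\Tr_cW_2=d_c/\mu$. Thus
\[
\varphi_a=W_3^{1/2}\sum_{c}\frac{d_c}\mu\sum_uu^*\,W_1^{1/2}z_{cY_3}\,u,
\]
where $c$ runs over all simples of degree $\deg Y_2$. These include every summand of $\bar Y_1a$.

Let $\coev:\one\to Y_1\bar Y_1$ be the standard coevaluation. If $t$ runs over an orthonormal basis of $\Hom(c,\bar Y_1a)$, then
\[
u=\sqrt{d_a/d_c}\,(\Id_{Y_1}\otimes t^*)(\coev\otimes\Id_a)
\]
runs over an orthonormal basis of $\Hom(a,Y_1c)$. With this basis the factors $d_c$ cancel. Naturality and $\sum_{c,t}tt^*=\Id$ then give
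\[
\varphi_a=\frac{d_a}\mu W_3^{1/2}z'_{aY_3},\qquad
z'_U:=(\coev^*\otimes\Id_{Ub})\,W_1^{1/2}z_{\bar Y_1U}\,(\coev\otimes\Id_U).
\]
The family $z'_U\in\Hom(U,Ub)$ is natural in $U$. Hence \eqref{eq:P12} becomes $P_{12}\psi=W_{123}^{1/2}z'_Y$, and $z'_Y$ commutes with $\End(Y)$. This settles the regular case.

In general, let $P'_J$ be the three projections obtained by replacing $W_2$ with $\zeta W_2$. Then $\ran P'_J=\zeta^{1/2}\ran P_J$ for $J=12,23,123$. The first assertion follows at once. The second follows from $P'_{12}P'_{23}=P'_{123}$ and three applications of \eqref{eq:close}.
\end{proof}

For an interval $I$, let $I^\circ$ be the union of the blocks contained in $I$.

\begin{proposition}\label{prop:ground}
The interaction $\Phi^W$ is frustration-free. For a rectangle $\Lambda$ over $I$,
\begin{equation}\label{eq:Pi}
\Pi(\Lambda)=\prod_{e\subset\Lambda}Q_e\prod_SP_S,
\end{equation}
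where $S$ runs over the strips over $I^\circ$ in $\Lambda$. For every simple $c\subset X^{|I^\circ|}$, there is a nonzero ground state on which the actions $\lambda_{I^\circ}$ and $\varrho_{I^\circ}$ of all rows are of type $V_c$ and $\bar V_c$. If $W$ is regular, all terms of $\Phi^W$ commute.
\end{proposition}
\begin{proof}
Any $k-1$ consecutive blocks form a full object. By Lemma \ref{lem:key} and induction on the number of blocks, the terms $1-P_{S'}$ with $S'\subseteq S$ have common kernel $\ran P_S$. This proves \eqref{eq:Pi}.

The summand $a=b=\one$ of $\cK_{|I^\circ|}$ contains $V_c\otimes\bar V_c$. Use this subspace in every row, and place $\Omega_c$ between adjacent rows. Choose arbitrary nonzero vectors in the two remaining factors, and put $\Id_X$ on the sites outside $I^\circ$. This gives the required state. Every finite set lies in a rectangle, so $\Phi^W$ is frustration-free.

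If $W$ is regular, then $X^L$ is full and $k=2$. Two strip terms at the same height are disjoint, nested, or overlap in one block. In the last case they commute by Lemma \ref{lem:key}.
\end{proof}

\subsection{The gap}

The next statement allows a general local term, in order to cover \cite{LZ26}. Put $Y=X^L$, and write $P_B$ for the projection of the weight $W^{\otimes|B|}$ on an interval $B$ of blocks.

\begin{proposition}\label{prop:gap}
Let $k'\ge1$, and let $F\in\End(Y^{k'})\otimes\End(Y^{k'})^{\mathrm{op}}$ be positive. Suppose that for every $n\ge k'$ its translates $F_i$ in $[1,n]$ have common kernel $\ran P_{[1,n]}$, in every unitary $\End(Y^n)$-bimodule. Then
\[
\sum_iF_i\ge\gamma(1-P_{[1,n]}),
\]
with $\gamma>0$ independent of $n\ge k'$ and of the bimodule. For $F=1-P_{[1,k]}$, the constant is uniform on compact sets of weights.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:mix}, choose $m\ge k'$ such that $Y^m$ is full and $3\varepsilon(\zeta_{m'})\le1/4$ for all $m'\ge m$. For $k'\le n\le4m$, the element $\sum_iF_i+P_{[1,n]}$ is invertible in the finite-dimensional algebra $\End(Y^n)\otimes\End(Y^n)^{\mathrm{op}}$. So the claim holds in this range, with some constant $\gamma_0>0$.

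For $n>4m$, cut $[1,n]$ into consecutive intervals $B_j$ with lengths in $[m,2m]$. Put $h_j=1-P_{B_j\cup B_{j+1}}$ and $h=\sum_jh_j$. Each $F_i$ is supported in at most two of the sets $B_j\cup B_{j+1}$, so $\gamma_0h\le2\sum_iF_i$.

If projections $P,P'$ satisfy $\|PP'-P\wedge P'\|\le\epsilon$, their complements $q,q'$ satisfy $qq'+q'q\ge-\epsilon(q+q')$ \cite[Lemma 6.3]{FNW92}. Lemma \ref{lem:key} therefore gives
\[
h_jh_{j+1}+h_{j+1}h_j\ge-\tfrac14(h_j+h_{j+1}).
\]
All other pairs $h_i,h_j$ commute, so $h^2\ge h/2$. Also $\ker h=\ran P_{[1,n]}$, by Lemma \ref{lem:key}. Hence $\gamma=\gamma_0/4$ works.

For $F=1-P_{[1,k]}$, the invertible elements above depend continuously on $W$. So $m$ and $\gamma_0$ can be chosen uniformly on a compact set.
\end{proof}

\begin{theorem}\label{thm:gap}
For $\Phi^W$ we have $H_\Lambda\ge\gamma(1-\Pi(\Lambda))$ for all finite $\Lambda\subset\Z^2$, with $\gamma>0$ uniform on compact sets of weights.
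\end{theorem}
\begin{proof}
The $Q_e$ commute with all terms, and $H_\Lambda\ge1$ off the string-net subspace. On that subspace, group the terms according to the maximal aligned strips $S\subseteq\Lambda$. The group belonging to $S$ has kernel $\ran P_S$ and dominates $\gamma(1-P_S)$. This is Proposition \ref{prop:gap} if $S$ has at least $k$ blocks; otherwise $1-P_S$ is itself a term. The projections of different maximal strips commute, and the claim follows.
\end{proof}

\section{Boundary Algebras from OS Reconstruction}\label{sec:OS}

\subsection{Reflection positivity}

Let $\theta(i,y)=(i,1-y)$. On-site antiunitaries $\widehat\theta$ from the upper to the lower half-plane induce an antilinear isomorphism $\Theta$ of observables. As in \cite{LZ26}, an interaction is \emph{reflection positive} if $\Theta$ maps its terms in the upper half-plane to those in the lower one, and every term crossing the axis has symmetric support and the form
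\[
K+\Theta(K)-\sum_j\Theta(O_j)\otimes O_j.
\]
Here $K$ is self-adjoint, and the $O_j$ are linearly independent and closed under adjoints.

\begin{proposition}
The interaction $\Phi^W$ is reflection positive.
\end{proposition}
\begin{proof}
For $\xi\in\Hom(aX,Xb)$, let $\widehat\theta\xi\in\Hom(\bar aX,X\bar b)$ be obtained from $\xi^*$ by bending the legs $a$ and $b$. We identify each $\bar a$ with its representative in $\Irr(\cC_0)$ by a fixed unitary. Bending preserves trace inner products, so $\widehat\theta$ is antiunitary. By the zig-zag identities it is compatible with \eqref{eq:glue}. Hence
\[
\Theta(Q_e)=Q_{\theta e},\qquad\Theta(\lambda_I(f))=\varrho_{\theta I}(f^*),\qquad\Theta(\varrho_I(f))=\lambda_{\theta I}(f^*).
\]
By \eqref{eq:P}, $\Theta(P_S)=P_{\theta S}$ for strips above the axis. For a strip crossing the axis, \eqref{eq:P} applied to its weight $W_S$ gives
\begin{equation}\label{eq:RP}
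P_S=\sum_{c,i,j}\Theta(O^c_{ij})\otimes O^c_{ij},\qquad O^c_{ij}=(w_i^cw_j^c)^{1/4}(\Tr_cW_S)^{-1/2}\lambda_I(E_{ij}^c).
\end{equation}
So $1-P_S$ has the required form, with $K=1/2$.
\end{proof}

\subsection{The boundary net}

We recall the construction of \cite{LZ25}, in the form given in \cite[Section 5.2]{LZ26}. Consider a frustration-free, reflection positive interaction and a symmetric rectangle $\Lambda=\Lambda_-\cup\Lambda_+$. Let $\widehat\Pi(\Lambda)$ be the support of $\Tr_{\Lambda_-}\Pi(\Lambda)$. The boundary algebra $\cM_\Lambda$ is the $C^*$-algebra with unit $\widehat\Pi(\Lambda)$ generated by the operators $\Tr_{\Lambda_-}(Q\,\Pi(\Lambda))$, where $Q$ is supported in $\Lambda_-$. For $\Lambda\subseteq\Delta$, the connecting map is $x\mapsto x\widehat\Pi(\Delta)$. The algebras of disjoint rectangles commute.

We say that \emph{the boundary algebra is $\cA(\cC,X)$} if the connecting maps are injective and there is a bounded spread isomorphism. This means an identification of $\bigcup\cM_\Lambda$ with $\bigcup\cA(\cC,X)_I$, and a constant $r\geq1$, such that
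\begin{equation}\label{eq:spread}
\cM_{I\times[1-h,h]}\subseteq\cA(\cC,X)_{I^{+r}},\qquad\cA(\cC,X)_I\subseteq\cM_{I^{+r}\times[1-r,r]}
\end{equation}
for all $I$ and $h$.

\begin{theorem}\label{thm:boundary}
For $\Phi^W$ and a symmetric rectangle $\Lambda$ over $I$, the map
\[
\End(X^{|I^\circ|})\to\cM_\Lambda,\qquad f\mapsto\lambda_{I^\circ}(f)\Pi(\Lambda_+),
\]
with $\lambda$ acting on the row $y=1$, is a $*$-isomorphism. These maps respect inclusions. Hence the boundary algebra is $\cA(\cC,X)$, with spread zero if $L=1$.
\end{theorem}
\begin{proof}
By \eqref{eq:Pi}, the projection $\Pi(\Lambda_+)$ commutes with $\lambda_{I^\circ}(f)$. By Proposition \ref{prop:ground}, the map in the statement is a faithful $*$-homomorphism. Equations \eqref{eq:Pi} and \eqref{eq:RP} give
\[
\Pi(\Lambda)=\sum_{c,i,j}\Theta\big(O^c_{ij}\Pi(\Lambda_+)\big)\otimes O^c_{ij}\Pi(\Lambda_+).
\]
The left tensor factors are linearly independent by faithfulness. So the partial traces against $Q$ fill out exactly the span of the right factors, which is the image of our map. For $Q=1$, only the terms with $i=j$ survive, and all have strictly positive coefficients. Thus $\widehat\Pi(\Lambda)=\Pi(\Lambda_+)$.

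Finally, let $\Delta\supseteq\Lambda$ lie over $J$. Then $\lambda_{I^\circ}(f)\Pi(\Lambda_+)\Pi(\Delta_+)=\lambda_{J^\circ}(f)\Pi(\Delta_+)$, because ground states lie in the string-net subspace.
\end{proof}

\section{Local Topological Order and the Levin--Wen Phase}\label{sec:phase}

We use the square lattice Levin--Wen model of $\cC_0$. Its site space is
\[
\cH^{\mathrm{LW}}=\bigoplus_{a,b,c,c'\in\Irr(\cC_0)}\Hom(ac,c'b),\qquad\langle\eta,\xi\rangle=(d_ad_bd_cd_{c'})^{-1/2}\tr(\eta^*\xi).
\]
Its edge terms match labels on all edges. We need two known facts.
\begin{itemize}
\item In the label-matched subspace of a $2\times2$ square, the plaquette operator projects onto the orthogonal complement of the kernel of the evaluation map, which composes the four morphisms \cite[Section 2]{GHK24}.
\item The model has exact LTQO \cite[Section 4]{JNPW25}.
\end{itemize}

\begin{proposition}\label{prop:LW}
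Let $W$ be a regular weight on $X^L$, where $p\mid L$. Up to product ancillas and a finite-depth circuit, the ground state of $\Phi^W$ is the Levin--Wen state of $\cC_0$. There is $s$, depending only on $\cC_0$, such that $\Pi(\Delta)x\Pi(\Delta)\in\mathbb C\,\Pi(\Delta)$ whenever $x$ is supported in an aligned rectangle and $\Delta$ surrounds that rectangle by $s$ blocks and $s$ rows.
\end{proposition}
\begin{proof}
Regard each block in a row as one site. Put $V_c=\Hom(c,X^L)$ and $V=\bigoplus_cV_c$. Define an isometry $J:\cK_L\to\cH^{\mathrm{LW}}\otimes V\otimes\bar V$ by
\[
J\big[(v'\otimes\Id_b)\,\xi\,(\Id_a\otimes v^*)\big]=(d_cd_{c'})^{1/4}\,\xi\otimes v'\otimes\bar v,
\]
for $\xi\in\Hom(ac,c'b)$, $v\in V_c$ and $v'\in V_{c'}$. After adding ancillas, $J$ extends to a unitary on each block.

Each vertical edge $e$ of the block lattice now carries a pair $V\otimes\bar V$, with $V$ from its upper end and $\bar V$ from its lower end. Fix a unit product vector $|0\rangle$ in this space. Let $U_e$ be a unitary, controlled by the label $c$ at the upper end of $e$, that sends $|0\rangle$ to $\Omega_c$. The $U_e$ commute, so $U=\prod_eU_e$ is a circuit of depth two.

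The one-block constraint $P_S\psi=\psi$ says that the two labels on $e$ agree and that the pair is in the state $\Omega_c$. After applying $U^*J$, this becomes the Levin--Wen edge constraint together with the ancilla state $|0\rangle$.

For a two-block strip $S$, let $m$ be the map on its string-net subspace that composes the upper row, then $(W\otimes W)^{1/2}$, then the lower row. Decompose $X^{2L}$ into simples. Then $m$ first pairs the multiplicity spaces with $(W\otimes W)^{1/2}$, and next glues along the simple summand. The second step is injective, by the argument given for \eqref{eq:glue}. Hence $\ker m=\ker P_S$.

Now restrict to vectors satisfying the two one-block constraints. On each of the two inner vertical edges, $m$ contributes the factor
\[
\langle W^{1/2}|_{V_c},\Omega_c\rangle=\sqrt{d_c/\mu}.
\]
The factor $\sqrt{d_c}$ cancels against the two factors $d_c^{-1/4}$ coming from $J^*$. So, up to an injective map on the outer legs, $m$ is the Levin--Wen evaluation map. Therefore $P_S$ becomes the plaquette operator.

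It follows that $U^*J$ maps the ground space of an aligned rectangle $\Delta$ isometrically into
\[
(\text{Levin--Wen ground space})\otimes|0\rangle^{\otimes\text{inner edges}}\otimes(\text{outer ancillas}),
\]
where only the $U_e$ inside $\Delta$ are used. Conjugation by $U$ enlarges supports by at most one row on each side. Contracting the ancillas with $|0\rangle$ thus turns $x$ into a local Levin--Wen observable. Both assertions now follow from exact LTQO for the Levin--Wen model.
\end{proof}

\begin{theorem}\label{thm:LTQO}
Every $\Phi^W$ has exponential LTQO.
\end{theorem}
\begin{proof}
Let $x$ be supported in $\Lambda$. By adjusting $C$, we may assume that $r$ is large. Choose $L'=nL\ge\ell$ divisible by $p$, with
\[
\frac r{2s+2}\le L'\le\frac r{s+1}.
\]
Let $\Pi'$ and $P'_S$ refer to the regular weight $\zeta_nW^{\otimes n}$ on $X^{L'}$. Round $\Lambda$ out to $L'$-blocks, and add $s$ such blocks and $s$ rows on each side. The resulting rectangle $\Delta'\subseteq\Lambda^{+r}$ has $q$ blocks per row and $N\le(2s+1)^2|\Lambda|$ blocks in all.

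For each full-width strip $S$ in $\Delta'$, we have $\ran P'_S=(\zeta_n^{1/2})^{\otimes q}\ran P_S$. If $N\varepsilon(\zeta_n)\le1$, then \eqref{eq:close} gives
\[
\|P'_S-P_S\|\le(1+\varepsilon(\zeta_n))^q-1\le2q\,\varepsilon(\zeta_n).
\]
By \eqref{eq:Pi}, it follows that $\|\Pi'(\Delta')-\Pi(\Delta')\|\le2N\varepsilon(\zeta_n)$. This bound is trivial if $N\varepsilon(\zeta_n)>1$.

By Proposition \ref{prop:LW}, $\Pi'(\Delta')(x-z)\Pi'(\Delta')=0$ for a scalar $z$ with $|z|\le\|x\|$. Therefore
\begin{equation}\label{eq:almost}
\|\Pi(\Delta')(x-z)\Pi(\Delta')\|\le8N\varepsilon(\zeta_n)\|x\|.
\end{equation}
The same bound holds for each $\Delta\supseteq\Delta'$, since $\Pi(\Delta)\le\Pi(\Delta')$. Let $\omega$ be a weak$^*$ limit of local ground states. Then $\omega(\Pi(\Delta'))=1$, so $|\omega(x)-z|$ is also bounded by the right side of \eqref{eq:almost}. Lemma \ref{lem:mix} now gives \eqref{eq:LTQO}.
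\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Phi^W$ for any weight $W$ on $X$, for example $W=\Id_X/d_X$. Parts (i)--(iii) are Theorems \ref{thm:boundary}, \ref{thm:gap} and \ref{thm:LTQO}.

For (iv), fix $L\ge\ell$ divisible by $p$. Define weights on $X^L$ by
\[
W_t=(1-t)W^{\otimes L}+t\,\zeta_LW^{\otimes L},\qquad0\le t\le1.
\]
By \eqref{eq:Pi}, the interactions $\Phi^W$ and $\Phi^{W_0}$ have the same ground projections on $L$-aligned rectangles. Both Hamiltonians dominate $\gamma(1-\Pi)$ there, and hence so do their convex combinations. Continue along the smooth path $\Phi^{W_t}$, which is uniformly gapped by Theorem \ref{thm:gap}. The weight $W_1$ is regular, so Propositions \ref{prop:ground} and \ref{prop:LW} and Theorem \ref{thm:boundary} give the properties of the endpoint.
\end{proof}

\section{The Obstruction to Commuting Terms}\label{sec:obstruction}

\subsection{The weighted models}

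\begin{lemma}\label{lem:stab}
Suppose that an interaction has the same local ground states as a commuting projector interaction. Let $x$ be local and self-adjoint. If $\|\Pi(\Delta)x\Pi(\Delta)\|\to0$ as $\Delta\nearrow\Z^2$, then $\Pi(\Delta)x\Pi(\Delta)=0$ for large $\Delta$.
\end{lemma}
\begin{proof}
Both the hypothesis and the conclusion pass between $\Pi$ and the ground projections $\Pi'$ of the commuting interaction. Let $q$ be the product of the ground projections of those commuting terms that meet the support of $x$. Then $y=qxq$ commutes with every term, and $\Pi'(\Delta)x\Pi'(\Delta)=y\Pi'(\Delta)$ for large $\Delta$. The norm of this operator is the absolute value of an eigenvalue of $y$. It takes finitely many values and tends to zero, so it is eventually zero.
\end{proof}

\begin{proposition}\label{prop:criterion}
For a weight $W$ on $X$, the following are equivalent.
\begin{enumerate}[(a)]
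\item $\Phi^W$ has the same local ground states as a commuting projector interaction.
\item $\Phi^W$ has exact LTQO.
\item $W^{\otimes N}$ is regular for some $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (c). We may take $p\mid N$. By \eqref{eq:Pi}, $\Phi^W$ has the same local ground states as $\Phi^{W^{\otimes N}}$. So (a) and (b) follow from Propositions \ref{prop:ground} and \ref{prop:LW}.

For the converse, regard $\zeta_\ell$ as an element of $\End(X^N)$, placed on any $\ell$ consecutive strands. The weight $\zeta_\ell W^{\otimes N}$ has a regular tensor factor, so it is regular. Hence
\begin{equation}\label{eq:zeta}
\frac{\Tr_c(\zeta_\ell W^{\otimes N})}{\Tr_c(W^{\otimes N})}=\frac{d_c}{\mu\Tr_c(W^{\otimes N})}=\zeta_N|_{V_c}.
\end{equation}
Let $x=\lambda_{[1,\ell]}(\zeta_\ell)$ act on the row $y=1$. Let $\Delta$ be a rectangle of width $N$ containing $[1,\ell]\times\{0,1\}$. The left side of \eqref{eq:zeta} is $\langle\Omega_c,\zeta_\ell\Omega_c\rangle$ for the full-width strip between these two rows. Therefore
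\[
\Pi(\Delta)x\Pi(\Delta)=\sum_c\zeta_N|_{V_c}\,\Pi_c,
\]
where $\Pi_c$ is the part of $\Pi(\Delta)$ in which this strip has type $c$. Every $\Pi_c$ is nonzero by Proposition \ref{prop:ground}.

Under (b), it follows that $\zeta_N$ is a scalar for large $N$. Under (a), the same follows from Lemma \ref{lem:mix} and Lemma \ref{lem:stab} applied to $x-1$. The scalar is $1$, because $\tr(\zeta_NW^{\otimes N})=1$.
\end{proof}

\subsection{Arbitrary models}

We use two facts about frustration-free, reflection positive interactions from \cite[Proposition 3.13, Theorems 3.18 and 5.21]{LZ25}; see also \cite[Section 5.2]{LZ26}. Identify $\cH_{\Lambda_-}\otimes\cH_{\Lambda_+}$ with the Hilbert--Schmidt operators on $\cH_{\Lambda_+}$, so that observables in $\Lambda_+$ act by left multiplication.
\begin{itemize}
\item[(OS1)] There is a positive invertible $\Xi_\Lambda\in\cM_\Lambda$ with $\ran\Pi(\Lambda)=\Xi_\Lambda\cM_\Lambda'$. The commutant is taken on the range of $\widehat\Pi(\Lambda)$.
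\item[(OS2)] The flows $\operatorname{Ad}\Xi_\Lambda^{2it}$ are compatible with the connecting maps. They thus define a flow $\sigma_t$ on $\bigcup\cM_\Lambda$ that preserves each $\cM_\Lambda$.
\end{itemize}
We also use three facts from subfactor and tensor category theory.
\begin{itemize}
\item[(S1)] Let $d_X>1$. The chain $\cA(\cC,X)$ has a unique tracial state. In its GNS representation, the weak closure $\sA_j$ of the algebra of $(-\infty,j]$ is a $\mathrm{II}_1$ factor. For $i<j$, the subfactor $\sA_i\subset\sA_j$ has finite depth and statistical dimension $d_X^{j-i}$ \cite{EK98}, \cite[Remark 3.10]{JL24}. (If $p>1$, apply this to the strong generator $X^p$ of $\cC_0$, and use multiplicativity and the shift.)
\item[(S2)] A finite index inclusion of von Neumann algebras with finite-dimensional centers has a matrix $M(\,\cdot\subset\cdot\,)$ of statistical dimensions, indexed by minimal central projections. It is multiplicative under composition, and its nonzero entries are at least $1$. A subfactor of dimension less than $2$ is irreducible \cite{BDH14,GL19}.
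\item[(S3)] A multifusion category has finitely many tensor autoequivalences up to monoidal isomorphism \cite[Theorem 2.31]{ENO05}.
\end{itemize}

\begin{proposition}\label{prop:flat}
Let $1<d_X<2$. Consider a frustration-free, reflection positive interaction that is invariant under the unit horizontal translation and has boundary algebra $\cA(\cC,X)$. Then every $\Xi_\Lambda$ is central in $\cM_\Lambda$.
\end{proposition}
\begin{proof}
Let $\sN_j$ be the weak closure of the union of the $\cM_\Lambda$ with $\Lambda$ over $(-\infty,j]$. By \eqref{eq:spread},
\begin{equation}\label{eq:sandwich}
\sA_{j-r}\subseteq\sN_j\subseteq\sA_{j+r}.
\end{equation}
The center of $\sN_j$ lies in $\sA_{j-r}'\cap\sA_{j+r}$, so it is finite-dimensional. The lattice translation and the flow $\sigma_t$ preserve the unique trace, so they extend to the weak closures. The translation maps $\sN_j$ onto $\sN_{j+1}$, and $\sigma_t$ preserves each $\sN_j$.

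\emph{Step 1: each $\sN_j\subset\sN_{j+1}$ is an irreducible subfactor.}
Use the translation to identify the minimal central projections of all the $\sN_j$. Then $M=M(\sN_j\subset\sN_{j+1})$ is a square matrix independent of $j$. For $n\ge2r$, (S1) and (S2) give
\[
M^n=M(\sN_0\subset\sA_r)\;d_X^{\,n-2r}\;M(\sA_{n-r}\subset\sN_n).
\]
The first factor is a column and the last is a row. By \eqref{eq:sandwich}, their entries lie in $[1,d_X^{2r}]$. So $M^n$ has rank one and positive entries, and its norm is comparable to $d_X^n$. Hence $M$ is primitive, and its only nonzero eigenvalue is $d_X$, with algebraic multiplicity one. In particular,
\[
\operatorname{trace}M=d_X<2.
\]
Nonzero entries are at least $1$, so exactly one diagonal entry is nonzero, and it equals $d_X$. The spectral radius of a primitive matrix of size greater than one strictly exceeds each diagonal entry. Therefore $M=(d_X)$. So the $\sN_j$ are factors, and the inclusions are irreducible by (S2).

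\emph{Step 2: $\sigma_t$ is trivial on $\sN_0'\cap\sN_n$.}
For $1\le j\le n$, let $K_j$ be $L^2(\sN_j)$, viewed as an $\sN_{j-1}$--$\sN_j$ bimodule. It is irreducible by Step 1. The $K_j$ and their duals generate a multifusion category $\mathcal D$. Indeed, all the algebras involved are intermediate in the finite depth subfactor $\sA_{-r}\subset\sA_{n+r}$, so only finitely many irreducible bimodules occur.

Twisting both actions by $\sigma_t$ defines a tensor functor $\Sigma_t$, which leaves morphisms unchanged as linear maps. The unitary $u_j$ induced by $\sigma_t$ on $L^2(\sN_j)$ is an isomorphism $K_j\to\Sigma_tK_j$. So $\Sigma_t$ is an autoequivalence of $\mathcal D$. By (S3), $t\mapsto[\Sigma_t]$ is a homomorphism from $\mathbb R$ to a finite group. It is therefore trivial.

Fix $t$, and let $\eta:\mathrm{id}\to\Sigma_t$ be a monoidal isomorphism. By irreducibility, $\eta_{K_j}$ is a multiple of $u_j$. So the component of $\eta$ on
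\[
K_1\boxtimes\dots\boxtimes K_n={}_{\sN_0}L^2(\sN_n)_{\sN_n}
\]
is a nonzero multiple of $u_1\boxtimes\dots\boxtimes u_n$, which is the unitary induced by $\sigma_t$ on $L^2(\sN_n)$. By naturality, this unitary commutes with every endomorphism of the bimodule, that is, with left multiplication by $\sN_0'\cap\sN_n$. So $\sigma_t$ fixes $\sN_0'\cap\sN_n$ pointwise.

The same argument applies to each $\sN_i'\cap\sN_j$ with $i<j$. By locality, this algebra contains $\cM_\Lambda$ whenever $\Lambda$ lies over $[i+1,j]$. Hence $\sigma_t$ is trivial on every $\cM_\Lambda$, which means that $\Xi_\Lambda$ is central.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:C}]
Put $W=\Id_X/d_X$. Condition (c) says that some $W^{\otimes N}$ is regular. By Theorem \ref{thm:boundary} and Proposition \ref{prop:criterion}, it implies (a) and (b), whatever the value of $d_X$. If $d_X=1$, then $\cC_0$ is trivial and (c) holds.

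Now let $1<d_X<2$, and assume (a) or (b). Let $x\in\cM_\Lambda$ be the local operator corresponding to $\zeta_\ell\in\cA(\cC,X)_{[1,\ell]}$. Let $\Delta\supseteq\Lambda$ be a symmetric rectangle. By (OS1), the ground space of $\Delta$ splits over the simple summands $\alpha$ of $\cM_\Delta$, with nonzero projections $\Pi_\alpha$. The compression of $x$ to $\Pi_\alpha$ is the scalar $\Tr_\alpha(\Xi_\Delta^2x)/\Tr_\alpha(\Xi_\Delta^2)$. By Proposition \ref{prop:flat},
\[
\Pi(\Delta)x\Pi(\Delta)=\sum_\alpha\tau_\alpha(x)\,\Pi_\alpha,
\]
where the $\tau_\alpha$ are the extremal tracial states of $\cM_\Delta$.

By \eqref{eq:zeta}, the extremal tracial states of $\cA(\cC,X)_J$, for $J\supseteq[1,\ell]$, take on $x$ precisely the eigenvalues of $\zeta_{|J|}$. As $\Delta$ grows, $\cM_\Delta$ contains $\cA(\cC,X)_J$ for arbitrarily large $J$. So Lemma \ref{lem:mix} gives $\max_\alpha|\tau_\alpha(x)-1|\to0$.

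Under (b), or under (a) by Lemma \ref{lem:stab}, the numbers $\tau_\alpha(x)$ all coincide for some $\Delta$. Choose $J$ with $\cM_\Delta\subseteq\cA(\cC,X)_J$. Then all tracial states of $\cA(\cC,X)_J$ agree on $x$. Hence $\zeta_{|J|}$ is a scalar, and $W^{\otimes|J|}$ is regular.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The models of Liu and Zhao}

Let $X=\bigoplus_cn_c\,c$ be a self-dual strong tensor generator, so that $p=1$. Let $q_c\in\End(X)$ be the isotypic projections, and put $\mathrm D=\sum_cd_c^{-1/2}q_c$. We use the same letter for its tensor powers.

The model of \cite[Section 3]{LZ26} lives on the honeycomb lattice. The string-net subspace of a row is $\cK_n$ as a vector space, but its inner product has a factor $\mathrm D$ on every leg $X$. Post- and pre-composition are written $\mathrm L$ and $\mathrm R$. Besides the edge terms, the Hamiltonian has terms
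\[
F_S=\sum_{f\in\mathcal G}\big|\mathrm R(\mathrm Df\mathrm D^{-1})-\mathrm L(\mathrm D^{-1}f\mathrm D)\big|^2,
\]
with $\mathrm L$ acting on the upper row and $\mathrm R$ on the lower row. Here $\mathcal G\subset\End(X^{k'})$ is a finite set, closed under adjoints, whose translates generate $\End(X^n)$ for every $n\ge k'$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Merge the vertices $v_{2i-1},v_{2i}$ of each row into one site. After a shear, these sites form $\Z^2$, and the parallelograms of \cite{LZ26} become rectangles. The map $\xi\mapsto\mathrm D^{1/2}\xi\mathrm D^{1/2}$ is a unitary from the string-net subspace of a merged site onto $\cH$. It turns $\mathrm L(\mathrm D^{-1/2}f\mathrm D^{1/2})$ into $\lambda(f)$, and $\mathrm R(\mathrm D^{1/2}f\mathrm D^{-1/2})$ into $\varrho(f)$.

Let $W$ be the weight proportional to $\mathrm D^{-2}$, and again suppress tensor powers. On the string-net subspace, $F_S$ acts as
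\[
F=\sum_{f\in\mathcal G}\big|\varrho(W^{-1/4}fW^{1/4})-\lambda(W^{1/4}fW^{-1/4})\big|^2 .
\]
In any bimodule, $\psi$ is annihilated by all translates of $F$ in $[1,n]$ if and only if $z=W^{-1/4}\psi W^{-1/4}$ commutes with all translates of $\mathcal G$. This holds if and only if $z$ commutes with $\End(X^n)$, and then $\psi=W^{1/2}z$. So Proposition \ref{prop:gap} applies to $F$, and the proof of Theorem \ref{thm:gap} gives a uniform gap on parallelograms.

On parallelograms of width at least $k'$, the ground spaces are those of $\Phi^W$. Hence Theorem \ref{thm:LTQO} gives exponential LTQO.

Transport the path in Theorem \ref{thm:A}(iv) to the merged sites, extending $Q_e$ and $P_S$ by zero and adding the edge term inside each site. This preserves the ground spaces, the uniform gap, and commutativity where it holds. The starting point has the same ground spaces on wide parallelograms as the model of \cite{LZ26}. So linear interpolation between the two is uniformly gapped. This identifies the phase.

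The proof of Proposition \ref{prop:criterion} also applies, since it uses only the ground spaces. It remains to decide when $[W]^N=R_0$. The fusion algebra is a finite-dimensional $C^*$-algebra with $[c]^*=[\bar c]$. The element $[W]$ is proportional to $\sum_cn_cd_c[c]$, so it is self-adjoint. By \eqref{eq:absorb},
\[
([W]-R_0)^N=[W]^N-R_0 .
\]
This vanishes if and only if $[W]=R_0$, that is, if and only if $n_c$ is independent of $c$.
\end{proof}

\subsection{Temperley--Lieb--Jones chains}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Let $X$ be the generator of the $A_{m-1}$ fusion category, so that $d_X=\delta=2\cos(\pi/m)<2$. For $m=3,4$, the object $X$ is the only simple of odd degree. Then $W=\Id_X/\delta$ is regular, and $\Phi^W$ is a translation invariant commuting projector model.

For $m\ge5$, the fusion algebra has a character $\chi$ with $\chi(X)=2\cos(2\pi/m)\in(0,\delta)$. Since $[X]^2R_0=\delta^2R_0$, we get $\chi(R_0)=0$. But $\chi([X]^N)\ne0$ for every $N$, so (c) fails.
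\end{proof}

The golden chain is the case $m=5$. It is the boundary algebra of a gapped translation invariant model, and also of a commuting projector model of period two. No translation invariant, reflection positive commuting projector model has it as boundary algebra.

\begin{thebibliography}{BMNS12}\small
\bibitem[BDH14]{BDH14} A. Bartels, C. L. Douglas and A. Henriques, \emph{Dualizability and index of subfactors}, Quantum Topol. 5 (2014); arXiv:1110.5671.
\bibitem[BJ26]{BJ26} I. Bunner and C. Jones, \emph{Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces}, arXiv:2605.21327.
\bibitem[BMNS12]{BMNS12} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Comm. Math. Phys. 309 (2012).
\bibitem[EGNO15]{EGNO15} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.
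\bibitem[EK98]{EK98} D. E. Evans and Y. Kawahigashi, \emph{Quantum Symmetries on Operator Algebras}, Oxford Univ. Press, 1998.
\bibitem[ENO05]{ENO05} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005); arXiv:math/0203060.
\bibitem[FNW92]{FNW92} M. Fannes, B. Nachtergaele and R. F. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992).
\bibitem[GHK+24]{GHK24} D. Green, P. Huston, K. Kawagoe, D. Penneys, A. Poudel and S. Sanford, \emph{Enriched string-net models and their excitations}, Quantum 8 (2024); arXiv:2305.14068.
\bibitem[GL19]{GL19} L. Giorgetti and R. Longo, \emph{Minimal index and dimension for 2-$C^*$-categories with finite-dimensional centers}, Comm. Math. Phys. 370 (2019); arXiv:1805.09234.
\bibitem[JL24]{JL24} C. Jones and J. Lim, \emph{An index for quantum cellular automata on fusion spin chains}, arXiv:2309.10961.
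\bibitem[JNP25]{JNP25} C. Jones, P. Naaijkens and D. Penneys, \emph{Holography for bulk-boundary local topological order}, arXiv:2506.19969.
\bibitem[JNPW25]{JNPW25} C. Jones, P. Naaijkens, D. Penneys and D. Wallick, \emph{Local topological order and boundary algebras}, Forum Math. Sigma 13 (2025); arXiv:2307.12552.
\bibitem[Jon24]{Jon24} C. Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata}, Quantum Topol. 15 (2024); arXiv:2304.00068.
\bibitem[LW05]{LW05} M. A. Levin and X.-G. Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B 71 (2005), 045110.
\bibitem[LZ25]{LZ25} Z. Liu and Z. Zhao, \emph{Topological orders from reflection positive frustration-free Hamiltonians}, arXiv:2510.20662.
\bibitem[LZ26]{LZ26} Z. Liu and Z. Zhao, \emph{Frustration-free models for topological holography: fusion spin chains as boundary algebras}, arXiv:2609.28120.
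\bibitem[SPC11]{SPC11} N. Schuch, D. P\'erez-Garc\'ia and I. Cirac, \emph{Classifying quantum phases using matrix product states and PEPS}, Phys. Rev. B 84 (2011), 165139; arXiv:1010.3732.
\end{thebibliography}

\end{document}
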